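\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\F}{\mathbb F}

\title{EPPA for Reducts of Random Coloured Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setlength{\emergencystretch}{3em}

\begin{abstract}
We classify EPPA and coherent EPPA for the edge-transitive reducts of the random $r$-uniform hypergraph with $m$ edge colours, for all $r\ge2$ and $m$. The reducts with EPPA are the higher two-graphs with values in an $\F_2$-vector space, taken modulo a linear group. Coherent EPPA holds exactly when this group satisfies a splitting condition. For arbitrary reducts we give a sufficient condition for EPPA and prove it necessary in several cases, including all reducts of random graphs with at most six colours. The case $r=m=2$ is a theorem of Brenner, Hubi\v cka and Kone\v cn\'y.
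\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an induced substructure of a finite structure $B$. We say that $B$ is an \emph{EPPA-witness} for $A$ if each isomorphism between two induced substructures of $A$ is the restriction of an automorphism of $B$. The witness is \emph{coherent} if the extensions $p\mapsto\Phi(p)$ can be selected so that $\Phi(q\circ p)=\Phi(q)\Phi(p)$ whenever the range of $p$ is the domain of $q$. A class has \emph{(coherent) EPPA} if it contains a (coherent) witness for each of its members.

Graphs have EPPA by Hrushovski's theorem~\cite{Hr}, and relational free amalgamation classes have coherent EPPA by a result of Siniora and Solecki~\cite{SS}. Passing to a reduct can destroy both properties. Among the five reducts of the random graph~\cite{Th1}, the two-graph was shown to have EPPA by Evans, Hubi\v cka, Kone\v cn\'y and Ne\v set\v ril~\cite{EHKN}. Brenner, Hubi\v cka and Kone\v cn\'y~\cite{BHK} recently settled the remaining cases: graphs, sets and two-graphs have coherent EPPA, while the two reducts admitting complementation fail EPPA. They also announced the EPPA classification for reducts of the random $r$-uniform hypergraph, with three positive cases in each arity. Here we allow any arity together with any number of colours.

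Fix $r\ge2$ and a set $C$ of $m\ge1$ colours. An \emph{edge} is an $r$-element set, and a \emph{colouring} of $V$ is a map $\binom Vr\to C$. Let $R_{r,m}$ be the Fra\"iss\'e limit of all finite colourings. A \emph{reduct} is a closed permutation group $G$ containing $\Aut(R_{r,m})$. Its class of finite structures, $\cC(G)$, is the age of the homogeneous structure whose relations are the orbits of $G$ on tuples. We call $G$ \emph{edge-transitive} if it has a single orbit on edges. For $m=2$ this holds for every proper reduct.

Let $U$ be a finite $\F_2$-vector space and let $H\le\GL(U)$. A structure of the class $\cT_r(U,H)$ is a finite set $V$ with a function $t\colon\binom V{r+1}\to U$ whose sum over the $(r+1)$-subsets of any $(r+2)$-set is zero. The functions $t$ and $h\circ t$ are identified for $h\in H$. Thus $\cT_r(0,1)$ is the class of sets and $\cT_2(\F_2,1)$ is the class of two-graphs. Call $H$ \emph{split} if, for every subspace $W\le U$, the restriction map from the setwise stabiliser $H_W$ onto its image in $\GL(W)$ has a homomorphic section.

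\begin{theorem}\label{thm:main}
For all $r\ge2$ and $m\ge1$, the edge-transitive reducts $G$ of $R_{r,m}$ are classified by the following table.
\[
\begin{array}{l@{\qquad}c@{\qquad}c}
\toprule
\cC(G) & \text{EPPA} & \text{coherent EPPA}\\
\midrule
\cT_r(U,H),\ H\text{ split} & \text{yes} & \text{yes}\\
\cT_r(U,H),\ H\text{ not split} & \text{yes} & \text{no}\\
\text{any other class} & \text{no} & \text{no}\\
\bottomrule
\end{array}
\]
Every class $\cT_r(U,H)$ with $|U|\le m$ occurs.
\end{theorem}

Together with~\cite{SS} for $R_{r,2}$ itself, the case $m=2$ recovers the main theorem of~\cite{BHK} and the classification announced there, with coherent EPPA in all three positive cases. The middle row needs more colours. For instance, a unipotent Jordan block on $\F_2^3$ has order $4$, but has order $2$ on its invariant plane, so the group it generates is not split. Examples of a different kind separating EPPA from coherent EPPA are announced in~\cite[Section~5]{BHK}.

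We also treat reducts which are not edge-transitive. After merging the colours it cannot distinguish, every reduct is described by groups $\Sigma_0,\dots,\Sigma_{r-1}\le\Sym(C)$. Its finite structures are colourings up to \emph{switching}, where one may apply an element of $\Sigma_j$ to all edges containing a given $j$-set (Proposition~\ref{prop:switching}). Call a colour $0$ \emph{neutral} if
\[
 \Sigma_j0=\{0\}\ \text{ for $r-j$ even},\qquad
 \Sigma_j0\subseteq\Sigma_{r-1}0\ \text{ for $r-j$ odd}.
\]
For $r=2$ this just says that $\Sigma_0$ fixes $0$.

\begin{theorem}\label{thm:general}
If a reduct $G$ of $R_{r,m}$ has a neutral colour, then $\cC(G)$ has EPPA. The converse holds in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
\item $G$ is edge-transitive;
\item $r=2$ and $m\le6$;
\item $r=2$ and $\Sigma_0$ has a nilpotent subgroup of index at most $2$;
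\item $\Sigma_1=\dots=\Sigma_{r-1}=1$ and $\Sigma_0$ has a nilpotent normal subgroup of index at most $r$. The condition on $\Sigma_0$ is automatic for $r\ge m!$.
\end{enumerate}
\end{theorem}

We have not been able to decide whether the converse always holds.

Section~\ref{sec:switching} describes the reducts. In Section~\ref{sec:negative} we prove a fixed-point lemma for finite groups, which replaces the counting argument of~\cite{BHK} and shows that EPPA allows one to duplicate a vertex symmetrically. The witnesses are built in Section~\ref{sec:positive}, and both theorems are proved in Section~\ref{sec:transitive}. Section~\ref{sec:conclusion} treats signed graphs and a case left open.

\section{Reducts as switching classes}\label{sec:switching}

Fix a reduct $G$. For colourings $c,d$ of a finite set $V$, write $c\sim d$ if an embedding of $(V,c)$ into $R_{r,m}$, followed by an element of $G$, is an embedding of $(V,d)$. The structures of $\cC(G)$ on $V$ are the $\sim$-classes. The relation $\sim$ is preserved by restriction and by renaming vertices. Moreover, if $c\sim d$, then every extension of $c$ is equivalent to an extension of $d$. Conversely, by back-and-forth, every equivalence with these properties comes from a reduct.

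Two colours $a,b$ are \emph{interchangeable} if recolouring one edge from $a$ to $b$ never changes the class of a colouring. This is an equivalence relation on $C$, and $\sim$ descends to colourings by its classes. We therefore assume throughout that distinct colours are not interchangeable.

The group $\Sym(C)^{\binom Vr}$ acts on colourings edge by edge. The \emph{switching} $s(Z,\alpha)$ is its element equal to $\alpha$ on the edges containing $Z$ and to $1$ elsewhere. For $0\le j\le r$, let $\Sigma_j$ be the group of all $\alpha$ such that $s(Z,\alpha)c\sim c$ for every finite colouring $c$ and every $j$-set $Z$ of its vertices. Our assumption gives $\Sigma_r=1$. Let $S(V)$ be generated by the $s(Z,\alpha)$ with $Z\subseteq V$ and $\alpha\in\Sigma_{|Z|}$.

\begin{proposition}\label{prop:switching}
The $\sim$-classes on $V$ are the orbits of $S(V)$.
\end{proposition}

The reducts were determined by Thomas~\cite{Th2} for $m=2$ and by Bennett~\cite{Be} for $r=2$. We give a short general proof by the Ramsey method of~\cite{Th1,BP}.

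Fix a colouring of $V$. An \emph{ordered extension} is an extension of it to a finite disjoint union $V\cup W$, with a linear order on $W$. The \emph{type} of $Y\subseteq W$ is the isomorphism type over $V$ of the ordered extension induced on $V\cup Y$. The theorem of Ne\v set\v ril--R\"odl and Abramson--Harrington~\cite{NR,AH}, applied once for each type, gives the following.
\begin{itemize}
\item[(R)] For every ordered extension $c'$ and every $k$ there is an ordered extension $c''$ with this property: whenever the sets of at most $r$ new vertices of $c''$ receive labels from a $k$-element set, there is a copy of $c'$ over $V$ on which the label depends only on the type.
\end{itemize}

We also need a normal form. List the subsets of $V$ of size at most $r$ in order of non-decreasing size. Products over subsets are taken in this order.

\begin{lemma}\label{lem:normal}
Let $F(Y)\in\Sym(C)$ be given for $Y\subseteq V$ with $|Y|\le r$, and define $\alpha_Y$ recursively by $F(Y)=\prod_{Y'\subseteq Y}\alpha_{Y'}$. Suppose that $e\mapsto F(e\cap V)$ preserves every $\sim$-class on every finite $V'\supseteq V$. Then $\alpha_Y\in\Sigma_{|Y|}$ for all $Y$.
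\end{lemma}

\begin{proof}
The map is $\prod_Ys(Y,\alpha_Y)$. If the claim holds for all sets preceding $Y$, we may cancel their factors, and the remaining product still preserves all classes. Its restriction to $Y\cup(V'\setminus V)$ is $s(Y,\alpha_Y)$. Every colouring of this set extends to $V'$, so $\alpha_Y\in\Sigma_{|Y|}$.
\end{proof}

In particular, $|S(V)|=2^{O(|V|^{r-1})}$.

\begin{proof}[Proof of Proposition~\ref{prop:switching}]
Let $c\sim d$ on $V$, and let $Z_1,Z_2,\dots$ be our list of subsets. We prove the following by induction on $i$. Every extension $c'$ of $c$ is equivalent to some $d'$ such that $d'|_V\in S(V)d$ and $d'(e)=c'(e)$ whenever $e\cap V\in\{Z_1,\dots,Z_i\}$. For $i=0$ this is the extension property, and for the last $i$ it gives $c\in S(V)d$.

Assume the claim for $i$ and put $Z=Z_{i+1}$. By (R), for each ordered extension $c'$ on $V\cup W$ we can choose $d'$ so that, on the edges with $e\cap V=Z$, the colour $d'(e)$ is a function $F$ of the type of $e\setminus Z$. There are finitely many such functions, and any two ordered extensions embed over $V$ into a third. Hence one $F$ works for all $c'$. Note that $c'$ and $d'$ agree on those edges of $Z\cup W$ which do not contain $Z$.

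If $|Z|=r$, then restricting to $Z\cup W$ shows that $c(Z)$ and $d'(Z)$ are interchangeable. So they are equal, as required.

Let $|Z|<r$. Fix the order on $W$ and the colours of the edges meeting $V\setminus Z$, and let the colouring of $Z\cup W$ vary freely. For an edge $e$ with $Z\subseteq e\subseteq Z\cup W$, the only varying colour inside $V\cup e$ is that of $e$. Thus $d'(e)=f_e(c'(e))$ for a map $f_e\colon C\to C$. Put $f_e=1$ on the other edges of $Z\cup W$. Then $(f_e)$ preserves every class on $Z\cup W$.

Append arbitrarily many vertices at the end of $W$, giving one fixed colour to all new edges which meet $V\setminus Z$. This extends $(f_e)$ to a class-preserving family in which $f_e$ depends only on $e\cap(Z\cup W)$. If $f_e(a)=f_e(b)$, it follows that $a$ and $b$ are interchangeable, so each $f_e$ is a permutation. By Lemma~\ref{lem:normal}, $(f_e)$ is a product of switchings $s(Y,\alpha_Y)$ with $Z\subseteq Y\subseteq Z\cup W$ and $\alpha_Y\in\Sigma_{|Y|}$. Apply the inverse of this product to $d'$ on all of $V\cup W$. This corrects the edges with $e\cap V=Z$. The edges treated earlier do not contain $Z$, so they are unchanged.
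\end{proof}

Put $\Sigma_+=\langle\Sigma_1,\dots,\Sigma_{r-1}\rangle$ and $\Sigma=\langle\Sigma_0,\Sigma_+\rangle$. The commutator of $s(Y,\alpha)$ and $s(Z,\beta)$ is $s(Y\cup Z,[\alpha,\beta])$, whence $[\Sigma_i,\Sigma_j]\le\Sigma_{\min(i+j,r)}$. Consequently $\Sigma_0$ normalises each $\Sigma_j$, the group $\Sigma_+$ is nilpotent, and $\Sigma_{r-1}$ is central in $\Sigma_+$. For $a\in\Sigma_{r-1}$ and $|Z|=j<r$ we also have
\begin{equation}\label{eq:power}
 \prod_{Y\supseteq Z,\ |Y|=r-1}s(Y,a)=s(Z,a^{r-j}),
 \qquad\text{so}\qquad a^{r-j}\in\Sigma_j.
\end{equation}

For a function $\beta$ on $k$-sets with values in an $\F_2$-space $U$, let $\delta\beta(Z)$ be its sum over the $k$-subsets of a $(k+1)$-set $Z$. The resulting cochain complex of a simplex is exact. Writing $t=\delta c$ therefore identifies $\cT_r(U,H)$ with the class of $U$-colourings modulo the maps
\begin{equation}\label{eq:affine}
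 c\mapsto hc+\delta\beta,\qquad h\in H,\quad\beta\colon\tbinom V{r-1}\to U.
\end{equation}
These maps are generated by the $s(\varnothing,h)$ and by translations at $(r-1)$-sets. In particular, $\cT_r(U,H)$ comes from an edge-transitive reduct of $R_{r,m}$ whenever $m\ge|U|$.

\section{Global permutations of the colours}\label{sec:negative}

The aim of this section is the following obstruction. We may assume $m\ge2$.

\begin{proposition}\label{prop:obstruction}
Suppose that $\cC(G)$ has EPPA, and let $P\le\Sigma_0$ have a nilpotent normal subgroup of index at most $r$. Then $P$ stabilises an orbit of $\Sigma_+$ on $C$. If $r=2$, then $P$ fixes a colour.
\end{proposition}

\subsection*{A fixed-point lemma}
Let $\phi\colon K\to P$ be a surjective homomorphism of finite groups, and let $F$ be a nilpotent normal subgroup of $P$. Put $K_0=\ker\phi$ and $K_1=\phi^{-1}(F)$. A subgroup of $K$ is \emph{full} if it maps onto $P$.

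\begin{lemma}\label{lem:fixed}
Suppose that $K$ acts on a set with exactly two orbits and that the point stabilisers are full. Then there is a full subgroup $R$ such that $R\cap K_1$ fixes at least two points.
\end{lemma}

For cyclic $P$ this follows by counting fixed points in a coset, as in~\cite[Lemma~2.3]{BHK} and in the theory of exceptional permutation groups~\cite{GMS}. We need noncyclic groups, and use Sylow arguments in the spirit of Carter's conjugacy theorem~\cite{Ca}.

Call a full subgroup $R$ \emph{small} if $R\cap K_1$ is nilpotent. Every minimal full subgroup $R$ is small. Indeed, if $Q$ is a Sylow subgroup of $R\cap K_1$, then $Q(R\cap K_0)$ is normal in $R$, so $N_R(Q)$ is full by the Frattini argument. Call a full subgroup $M$ \emph{closed} if $N_K(R\cap K_1)\le M$ for every small $R\le M$.

We use these notions also inside full subgroups of $K$, and in quotients of $K$ by normal subgroups contained in $K_0$. If $M$ is closed and $M\cap L$ is full, then $M\cap L$ is closed in $L$. If $K_1$ is nilpotent, then the only closed subgroup $M$ is $K$, because $M\cap K_1$ is self-normalising in $K_1$.

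\begin{proof}[Proof of Lemma~\ref{lem:fixed}]
If the conclusion fails, then the point stabilisers are closed. It suffices to show that any two closed subgroups have conjugates with full intersection, since such an intersection fixes a point in each orbit. Let $M$ be closed, and call $L\le K$ \emph{good} if $L\cap M^g$ is full for some $g\in K$.

\smallskip
\emph{Step 1. Let $B\le K_0$ be solvable and normal in $K$. Then $MB/B$ is closed in $K/B$, and every small subgroup of $MB$ is conjugate into $M$.}

By induction along a normal series, we may assume that $B$ is a $q$-group. Let $B\le E\le MB$ with $E/B$ small. The group $E\cap K_1$ has a normal Sylow $q$-subgroup. Its Hall $q'$-subgroups are nilpotent and conjugate under $B$. Since $E=(M\cap E)B$, one of them, say $J$, lies in $M$. Put $L=N_E(J)$. Then $L\cap K_1$ is the direct product of $J$ and a $q$-group, so it is nilpotent. By the Frattini argument in $M\cap E$, the group $M\cap L$ is full. It is therefore closed in $L$, and so $L\le M$.

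The group $N_K(E\cap K_1)$ is generated by $B$ and its elements normalising $J$. The latter normalise $L\cap K_1$ and hence lie in $M$. This proves that $MB/B$ is closed. If $R\le MB$ is small, take $E=RB$. Then $R$ normalises a Hall $q'$-subgroup of $E\cap K_1$, so it is conjugate into $L$.

\smallskip
\emph{Step 2. Let $T$ be normal in a finite group $J$, with $J/T$ solvable. Then any two solvable supplements of $T$ are linked by a sequence of inclusions and conjugations between solvable supplements.}

Every supplement contains a solvable one, since a minimal supplement meets $T$ in a nilpotent group. We use induction on $|J|$. If $J=T$, go through the trivial subgroup. Otherwise let $T_1/T$ be a minimal normal subgroup of $J/T$; it is a $p$-group. If $O_p(J)\ne1$, multiply the supplements by $O_p(J)$ and pass to the quotient.

Suppose $O_p(J)=1$. Consider the nontrivial $p$-subgroups $Q\le T_1$ for which $N_J(Q)$ is a supplement. By induction, the solvable supplements inside any one $N_J(Q)$ are linked. If $L$ is any supplement and $Q'$ is a Sylow $p$-subgroup of $L\cap T_1$, then $Q'\ne1$ and $N_L(Q')$ is a supplement. Apply this first to a given solvable supplement, and then repeatedly to $L=N_J(Q)$. The $p$-subgroup grows until it is Sylow in $T_1$. Sylow's theorem now gives the claim.

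\smallskip
If $P$ is solvable, the lemma already follows. By Step~1, the full subgroups of a good solvable group are good. By Step~2 with $(J,T)=(K,K_0)$, all solvable full subgroups are then good, and so every full subgroup is good. For general $P$ we need one more step. It uses Schreier's conjecture, a consequence of the classification of finite simple groups: the outer automorphism group of a finite simple group is solvable. Only Theorem~\ref{thm:general}(d) depends on this step.

\smallskip
\emph{Step 3. The normaliser in $K$ of every Sylow subgroup of $K_0$ is good.}

We use induction on $|K|$ and assume $K_0\ne1$. The induction hypothesis implies:
\begin{itemize}
\item[$(*)$] if $L<K$ is good and $Q$ is a Sylow subgroup of a normal subgroup of $L$ contained in $K_0$, then $N_L(Q)$ is good.
\end{itemize}
Suppose first that $K_0$ contains a nontrivial solvable normal subgroup $B$ of $K$, and let $Q$ be Sylow in $K_0$. We have $N_{K/B}(QB/B)=N_K(Q)B/B$. By Step~1 and induction, $N_K(Q)\cap M^gB$ is full for some $g$. It contains a small subgroup, which is conjugate into $M$ by Step~1. So $N_K(Q)$ is good.

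Now suppose that there is no such subgroup. Call a prime $q$ good if $N_K(Q)$ is good for some nontrivial $q$-subgroup $Q\le K_0$. These normalisers are proper, so by $(*)$ a maximal such $Q$ is Sylow in $K_0$. Let $B=T^k\le K_0$ be minimal normal in $K$, with $T$ nonabelian simple. It suffices to show that all primes dividing $|T|$ are good. Indeed, the normaliser of a nontrivial Sylow subgroup of $B$ is then good and proper. By the Frattini argument it contains a Sylow $p$-subgroup of $K_0$ for every $p\nmid|T|$, and $(*)$ applies.

We first find one good prime dividing $|T|$. Take a small $R\le M$, and write $D=R\cap K_1$ as the product $D_1\times\dots\times D_s$ of its Sylow subgroups. If $C_B(D)\ne1$, then $C_B(D)R\le M$, and the Frattini argument makes every prime divisor of $|C_B(D)|$ good. Otherwise choose $i$ such that $E=C_B(D_1\cdots D_{i-1})\ne1$ and $C_E(D_i)=1$. Counting orbits shows that $|E|$ is coprime to $|D_i|$. For a prime $q$ dividing $|E|$, the $D_i$-invariant Sylow $q$-subgroups of $E$ therefore exist and are conjugate under $C_E(D_i)=1$. The unique such subgroup is normalised by $R$, so $q$ is good.

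Let $J\le\Aut(T)$ be the group induced on one factor of $B$ by its normaliser. Then $J/T$ is solvable, and conjugation gives a homomorphism $K\to J\wr\Sym(k)$ mapping $B$ onto $T^k$. For a supplement $L$ of $T$ in $J$, let $L^*$ be the preimage of $L\wr\Sym(k)$. Then $L^*B=K$ and $L^*\cap B=(L\cap T)^k$. If $Q$ is Sylow in $L\cap T$, then $N_L(Q)^*=N_{L^*}(Q^k)$.

The good prime found above gives a proper supplement $L$ with $L^*$ good. Choose $L$ minimal. By $(*)$, every Sylow subgroup of $L\cap T$ is normal in $L$, so $L$ is solvable. For solvable supplements $L_1\le L_2$ we have $L_2^*=L_1^*(L_2\cap T)^k$. Step~1, applied inside $L_2^*$, shows that $L_1^*$ is good whenever $L_2^*$ is, and the converse is trivial. Conjugate supplements are conjugate under $T$ and give conjugate groups $L^*$. By Step~2, $L^*$ is good for every solvable supplement. Hence $N_J(Q)^*=N_K(Q^k)$ is good for every Sylow subgroup $Q$ of $T$. This finishes Step~3.

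\smallskip
Finally, let $M,M'$ be closed. If $K_0$ is nilpotent, Step~1 with $B=K_0$ conjugates a small subgroup of $M'$ into $M$. Otherwise $K_0$ has a Sylow subgroup whose normaliser in $K$ is proper. By Step~3 this normaliser meets conjugates of $M$ and $M'$ in closed subgroups, and we finish by induction on $|K|$.
\end{proof}

\subsection*{Duplicating a vertex}
Every finite group $\widehat P$ is a quotient of a finite group $Q$ such that all elements of order at most $r$ lie in the kernel. To see this, present $\widehat P$ as a quotient of a finitely generated free group. The preimage of a subgroup of prime order $p$ is free, so its map onto $\mathbb Z/p$ lifts to $\mathbb Z/p^r$. Factor out the intersection of all conjugates of the kernels of these lifts.

A product $f$ of generators of $S(D)$ defines a function on the subsets of $D$ of size at most $r$. Through $e\mapsto f(e\cap D)$ it acts on colourings of every superset of $D$. Let $S^+(D)$ be the group of these functions. Suppose that $P$ acts on $D$ and that $\widehat P\le S^+(D)\rtimes P$ fixes a colouring $c$ of $D$. Choose $Q$ as above and a finite set $I$, which we identify with $\{1\}\times I$. Then $Q$ acts on $D\cup(Q\times I)$, by left multiplication on the new part. An element $q$ with image $(f,\gamma)$ acts on colourings by $(qc')(qe)=f(e\cap D)c'(e)$. The stabiliser of an edge meeting $Q\times I$ has order at most $r$, so it changes no colours. This proves:
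\begin{itemize}
\item[(F)] a $Q$-fixed extension of $c$ to $D\cup(Q\times I)$ can be prescribed freely on one edge from each orbit of new edges.
\end{itemize}

\begin{lemma}\label{lem:duplicate}
Suppose that $\cC(G)$ has EPPA. Let a finite group $P$ act by automorphisms on $D\in\cC(G)$, fixing a vertex $x$, and let $F$ be a nilpotent normal subgroup of $P$. Put $V=D\setminus\{x\}$. There is $D^*\in\cC(G)$ on a disjoint union $V\cup Y$, with $2\le|Y|\le\max(2,[P:F])$, such that:
\begin{enumerate}
\item for each $y\in Y$, the map fixing $V$ and sending $x$ to $y$ embeds $D$ into $D^*$;
\item the action on $V$ of each element of $P$ extends to an automorphism of $D^*$, which can be chosen to fix $Y$ pointwise if $F=P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ represent $D$, and let $\widehat P$ be its stabiliser in $S^+(D)\rtimes P$. By Proposition~\ref{prop:switching}, $\widehat P$ maps onto $P$. Since distinct colours are not interchangeable, some set $I\cup\{x\}$ carries two inequivalent colourings which differ in a single edge through $x$. Its edges lie in distinct $Q$-orbits. By (F), there are inequivalent $Q$-fixed extensions $c_1,c_2$ of $c$ to $D\cup(Q\times I)$ which agree on $V'=V\cup(Q\times I)$. Amalgamate them over $V'$, calling the two copies of $x$ by the names $x_1,x_2$. Let $B$ be an EPPA-witness for the result.

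Let $K$ consist of the pairs $(g,q)\in\Aut(B)\times Q$ such that $g$ and $q$ agree on $V'$. By EPPA, the stabiliser of each $x_i$ maps onto $Q$. Hence every point of $Kx_i$ is the image of $x_i$ under some $(g,1)\in K$. Since $c_1\not\sim c_2$, the orbits $Kx_1$ and $Kx_2$ are different. Moreover, every point of their union satisfies~(1).

Apply Lemma~\ref{lem:fixed} to this union and the map $K\to Q\to P$. The resulting group $R$ acts through $P/F$ on the fixed points of $R\cap K_1$. Let $Y$ be a nontrivial orbit of this action if there is one, and any two of these points otherwise. The substructure of $B$ on $V\cup Y$ is as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:obstruction}]
Let $P$ act trivially on an $(r-1)$-set $D_0$ containing $x$, and take $\widehat P=\{s(\varnothing,\alpha):\alpha\in P\}\cong P$. Replace $Q$ by a minimal subgroup mapping onto $P$, and write $\alpha_q\in P$ for the image of $q$. Minimal full subgroups are small, so $Q$ has a nilpotent normal subgroup of index at most $r$.

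By (F), choose a colouring $c$ of $D=D_0\cup(Q\times I)$ with $c(qe)=\alpha_qc(e)$ which uses all colours on $I$. Apply Lemma~\ref{lem:duplicate} to $Q$, and represent $D^*$ by a colouring $c^*$ which agrees with $c$ on $V$. An automorphism $g$ extending $q$ satisfies
\begin{equation}\label{eq:gauge}
 c^*(ge)=f(e)c^*(e)\qquad\text{for some }f\in S(D^*).
\end{equation}
All the $f(e)$ induce the same permutation of the $\Sigma_+$-orbits, and the edges in $I$ show that it is the one induced by $\alpha_q$. Form an edge from $Y$ and $r-|Y|$ vertices of $D_0\setminus\{x\}$. Every such $g$ preserves this edge, so $P$ stabilises the $\Sigma_+$-orbit of its colour.

Now let $r=2$. Every element of a group $S(W)$ has the form $f(vw)=a_va_wh$, with $a_v\in\Sigma_1$ and $h\in\Sigma_0$. We may multiply all $a_v$ by a common $a\in\Sigma_1$ and replace $h$ by $a^{-2}h$. If $f$ is trivial on a set of at least three vertices, then $a_v$ is constant there, so we may take $a_v=1$ there and $h=1$.

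Call a colouring of $W$ \emph{rigid} if its stabiliser in $S(W)$ is trivial. Almost all colourings of a large $n$-set are rigid. Indeed, normalise $f\ne1$ so that $1$ is a most frequent value of $a_v$, missed by $k$ vertices. There are $2^{O(n)}$ such $f$ with $h\ne1$, each nontrivial on $\Omega(n^2)$ edges. For each $k\ge1$ there are $n^{O(k)}$ with $h=1$, each nontrivial on $\Omega(kn)$ edges. The union bound applies.

Take $I$ large and make the choices in (F) at random. We may then assume that $c$ is rigid on $I$, and that all colours occur between $x$ and $I$ and between $I$ and each other $qI$. An element of $S(V)$ fixing $c$ is trivial on each $qI$, so $a_v$ is constant on each of them. The edges between the copies force these constants to agree. Thus $c$ is rigid on $V$, and similarly on $D$.

Write $Y=\{y,y'\}$. By rigidity on $V$, we can switch at $y$ and $y'$ so that $c^*$ is a copy of $c$ on both $V\cup\{y\}$ and $V\cup\{y'\}$. By rigidity on $D$, the element $\alpha_q^{-1}f$ obtained from~\eqref{eq:gauge} is trivial on both these sets. Its form shows that it is also trivial on $yy'$. Hence every $\alpha_q$ fixes $c^*(yy')$.
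\end{proof}

\section{EPPA and coherent EPPA from a neutral colour}\label{sec:positive}

We use the valuation functions of Hodkinson and Otto~\cite{HO}, as developed in~\cite{EHKN,HKN,BHK}. Global permutations fixing a colour are already covered by~\cite{HKN}. A neutral colour may be moved by switching, and we handle this with two rounds of valuations.

Fix a colour $0$. Call a generator $s(Z,\alpha)$ of $S(X)$ \emph{liftable} if $\alpha0=0$, or if $|Z|=r-1$ and $\alpha^20=0$. Given a map $\pi\colon X'\to X$, a subset of $X'$ is \emph{transversal} if $\pi$ is injective on it.

\begin{lemma}\label{lem:lift}
If $0$ is neutral, then the liftable switchings generate $S(X)$.

Let $f$ be any product of liftable switchings. Suppose that colourings $c,d$ of $X'$ are $0$ on all non-transversal edges and satisfy $d(e)=f(\pi e)c(e)$ on transversal edges. Then $c\sim d$.
\end{lemma}

\begin{proof}
Let $0$ be neutral. Switchings at $(r-1)$-sets are liftable by~\eqref{eq:power}, and those at $j$-sets with $r-j$ even are liftable by definition. If $r-j$ is odd and $\alpha\in\Sigma_j$, choose $a\in\Sigma_{r-1}$ with $\alpha0=a0=a^{r-j}0$. Then $s(Z,\alpha)=s(Z,a^{r-j})\,s(Z,a^{j-r}\alpha)$. The second factor is liftable, and~\eqref{eq:power} decomposes the first.

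For the second claim we may take $f=s(Z,\alpha)$. Switch by $\alpha$ at every transversal set projecting onto $Z$. This has the desired effect on transversal edges. If $\alpha0=0$, the other edges are unchanged. If $|Z|=r-1$, a non-transversal edge contains zero or two of these sets, so again it keeps colour $0$.
\end{proof}

\subsection*{Witness construction}
Let a finite group $K$ act on a finite set $X$, preserving a set $E$ of edges. Let $\Lambda$ be a finite $\F_2$-space. Suppose that affine bijections $g_e$ of $\Lambda$ are given for $g\in K$ and $e\in E$, with $(g'g)_e=g'_{ge}g_e$. Write $\dot g_e$ for the linear part of $g_e$.

Let $X'$ consist of the pairs $(x,\chi)$, where $x\in X$ and $\chi$ maps the edges of $E$ through $x$ to $\Lambda$. Put $\pi(x,\chi)=x$. An edge $e'$ of $X'$ with $\pi e'=e\in E$ has the \emph{value}
\[
 \val(e')=\sum_{(x,\chi)\in e'}\chi(e).
\]
Every function $E\to\Lambda$ is realised by the values on some transversal projecting onto $X$.

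Let $K'$ consist of the pairs $(g,u)$, where $g\in K$, the vectors $u(x,e)\in\Lambda$ are indexed by $x\in e\in E$, and $\sum_{x\in e}u(x,e)=g_e(0)$. Such a pair acts by
\[
 (x,\chi)\mapsto(gx,\chi'),\qquad\chi'(ge)=\dot g_e\chi(e)+u(x,e).
\]
Composition makes $K'$ a finite group mapping onto $K$. An element over $g$ changes the values of the edges over $e$ by the map $g_e$.

\begin{lemma}\label{lem:valuation}
Let $g\in K$, and let $\varphi$ be a bijection between transversals of $X'$ with $\pi\varphi=g\pi$. Suppose that $\val(\varphi e')=g_{\pi e'}\val(e')$ for all edges $e'$ in its domain with $\pi e'\in E$. Then some $(g,u)\in K'$ extends $\varphi$. It is unique if the domain projects onto $X$.
\end{lemma}

\begin{proof}
Let $D$ be the projection of the domain. Extending $\varphi$ amounts to prescribing $u(x,e)$ for $x\in D$. For $e\subseteq D$, the hypothesis says exactly that these vectors sum to $g_e(0)$. For any other $e$, the sum can be adjusted at a vertex of $e\setminus D$.
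\end{proof}

\begin{theorem}\label{thm:neutral}
If $G$ has a neutral colour $0$, then $\cC(G)$ has EPPA.
\end{theorem}

\begin{proof}
Put $O=\Sigma_{r-1}0$. By neutrality and~\eqref{eq:power}, $\Sigma_{r-1}$ induces a regular elementary abelian $2$-group on $O$. Since $\Sigma$ normalises $\Sigma_{r-1}$ and each $\Sigma_j$ maps $0$ into $O$, we may regard $O$ as an $\F_2$-space on which $\Sigma$ acts affinely.

Let $c$ be a colouring of $X$. Put $K=S(X)\rtimes\Sym(X)$, and let $g_e\in\Sigma$ be the permutation which $g$ applies to the colour of $e$. By Proposition~\ref{prop:switching}, each partial automorphism $p$ extends to some $g\in K$ with $c(ge)=g_ec(e)$ on the domain of $p$.

Apply the construction with $E=\binom Xr$ and $\Lambda=\F_2^C$, identifying the colours with the basis vectors. We obtain $X'$, $K'$ and a transversal copy of $X$ with values $c$. Let $E'$ be the set of transversal edges of $X'$ whose value is not a colour. It is $K'$-invariant, and none of its members lies in the copy of $X$. Apply the construction again to $X'$, $K'$ and $E'$, now with $\Lambda=O$ and the maps $g_{\pi e'}|_O$. We obtain $X''$ and $K''$. Lift the copy of $X$ to $X''$ arbitrarily.

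Colour an edge of $X''$ by $0$ if it is not transversal over $X$. Otherwise use the value of its image in $X'$ if that is a colour, and its own value in $O$ if not. The copy of $X$ receives the colouring $c$. An element of $K''$ over $g$ changes the colours of transversal edges by the maps $g_e$, so it is an automorphism by Lemma~\ref{lem:lift}. Two applications of Lemma~\ref{lem:valuation} extend $p$ to an element of $K''$.
\end{proof}

\subsection*{Coherence}
We use the following criterion~\cite[Lemma~3.1]{BHK}, which goes back to~\cite{BCHK}. An EPPA-witness $B$ for $A$ is coherent if, for each induced $D\subseteq A$, some homomorphism $\Aut(D)\to\Aut(B)$ extends the action on $D$. The idea of repeating this action on blocks is also taken from~\cite{BHK}.

\begin{theorem}\label{thm:coherent}
Each class $\cT_r(U,H)$ has EPPA. It has coherent EPPA if and only if $H$ is split.
\end{theorem}

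\begin{proof}
Let a $U$-colouring $c$ represent a structure $A$ on $n$ vertices, and choose $X\supseteq A$ of size $r\cdot n!$. Let $K$ be the semidirect product of the group of maps~\eqref{eq:affine} on $X$ with $\Sym(X)$. Apply the construction once, with $E=\binom Xr$ and $\Lambda=U$. Let $B$ be $X'$, with transversal edges coloured by their values and all other edges by $0$. Embed $A$ as a transversal with values $c$. The maps~\eqref{eq:affine} are products of liftable switchings, so $B$ is an EPPA-witness by Lemmas~\ref{lem:lift} and~\ref{lem:valuation}.

Suppose that $H$ is split, and let $\varnothing\ne D\subseteq A$. Let $W$ be spanned by the values of $t=\delta c|_D$. Each $\gamma\in\Aut(D)$ satisfies $t\circ\gamma=ht$ for some $h\in H_W$, and $\gamma\mapsto h|_W$ is a well-defined homomorphism. Composing with a section gives a homomorphism $\eta\colon\Aut(D)\to H$ with $t\circ\gamma=\eta(\gamma)t$.

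Identify $X$ with $D\times\{1,\dots,k\}$ so that $D=D\times\{1\}$, and let $\Aut(D)$ act on the first coordinate. Let $c_D$ be the pullback of $c|_D$ along the projection, with value $0$ on edges where the projection is not injective. Then $\delta c_D$ is the corresponding pullback of $t$, since the terms on a degenerate $(r+1)$-set vanish or cancel in a pair. Thus $b_\gamma=c_D\circ\gamma+\eta(\gamma)c_D$ satisfies $\delta b_\gamma=0$. The permutation $\gamma$, together with the maps $u\mapsto\eta(\gamma)u+b_\gamma(e)$, is therefore an element $g_\gamma\in K$. It is the only element with this permutation and this linear part which fixes $c_D$. Hence $\gamma\mapsto g_\gamma$ is a homomorphism.

Choose a transversal over all of $X$ with values $c_D$. By Lemma~\ref{lem:valuation}, each $g_\gamma$ has a unique lift preserving it, and these lifts again form a homomorphism. The same lemma, with $g=1$, gives an element of $K'$ carrying the part of this transversal over $D$ to the copy of $D$ in $A$. Conjugating by that element gives the homomorphism required by the criterion.

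Conversely, assume coherent EPPA. Let $W\le U$, and let $\Gamma$ be the image of $H_W$ in $\GL(W)$. Choose a $W$-colouring $c_0$ of a nonempty set $I$ such that the values of $\delta c_0$ span $W$. On $D=\Gamma\times I$ put $c(\{\gamma\}\times e)=\gamma c_0(e)$, and colour all other edges by $0$. Then $\Gamma$ acts on $D$ by automorphisms. Extend $c$ to a structure $A$ on which the values of $\delta c$ span $U$, and then to a representative of a coherent witness $B$. Each automorphism of $B$ transforms $\delta c$ by a unique element of $H$. The composite $\Gamma\to\Aut(B)\to H$ is the required section.
\end{proof}

\section{Edge-transitive reducts}\label{sec:transitive}

It remains to exclude all other edge-transitive reducts. We apply Lemma~\ref{lem:duplicate} to the Sylow subgroups of a vertex stabiliser in an EPPA-witness and average the resulting duplicates. Ramsey's theorem then turns the average into a neutral colour.

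\begin{proposition}\label{prop:transitive}
If $G$ is edge-transitive and $\cC(G)$ has EPPA, then $G$ has a neutral colour and $\cC(G)=\cT_r(U,H)$ for some $U$ and $H$.
\end{proposition}

\begin{proof}
Assume $m\ge2$. The group $\Sigma$ is transitive on $C$, so $\Sigma_0$ is transitive on the $\Sigma_+$-orbits. By Proposition~\ref{prop:obstruction}, each element of $\Sigma_0$ fixes one of them. A transitive group of finite degree greater than one contains a derangement. Hence $\Sigma_+$ is transitive on $C$.

Let $U$ be the set of orbits of $[\Sigma_+,\Sigma_+]$ on $C$, and use bars for passage to $U$. The group $\Sigma_+$ induces a regular abelian group on $U$. After choosing an origin, we may regard $U$ as an abelian group on which $\Sigma_0$ acts affinely. For $j\ge1$, the group $\Sigma_j$ acts by translations from a subgroup $U_j$, and $U_r=0$.

The group $\bar S(V)$ acts on $U$-colourings by maps $d\mapsto hd+b$, where $h\in\Aut(U)$ does not depend on the edge. Write $\approx$ for its orbit relation. Let $\Delta(V)$ be the group of all $b$ which occur with $h=1$. Call $d$ \emph{generic} if no element with $h\ne1$ fixes it. This property is preserved by $\approx$ and by extension. If $d\approx d'$ and they agree on a subset where they are generic, then $d-d'\in\Delta(V)$.

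Let $\mathbf1_Z$ be the indicator of the edges containing $Z$. We claim that for all sufficiently large $n$:
\begin{enumerate}[label=(\roman*)]
\item there is a generic colouring on $n$ vertices;
\item if $|V|\ge n$, $Z\subseteq V$, $1\le|Z|\le r$ and $u\mathbf1_Z\in\Delta(V)$, then $u\in U_{|Z|}$.
\end{enumerate}
For (i), each of the $2^{O(n^{r-1})}$ elements with $h\ne1$ fixes at most a $2^{-\binom nr}$ fraction of the colourings. For (ii), suppose that $u\mathbf1_Z\in\Delta(V)$ for arbitrarily large $V$, and lift this element to $f\in S(V)$. By Ramsey's theorem and the pigeonhole principle, we may assume that $f(e)=F(e\cap Z)$, with the same $F$ for arbitrarily large $V$. In Lemma~\ref{lem:normal} we then have $\bar\alpha_Y=1$ for $Y\subsetneq Z$, so $\bar\alpha_Z$ is translation by $u$. Fix such an $n$.

\smallskip
\emph{An invariant duplicate.}
Let $A_0$ be an ordered extension of $\{x\}$ which contains every ordered extension with $n$ new vertices. Let $A$ be obtained from $A_0$ by (R), with $|U|$ labels. Take an EPPA-witness $D$ for $A$, represented by a colouring $c$ extending that of $A$. Put $V=D\setminus\{x\}$, and let $\Gamma$ be the stabiliser of $x$ in $\Aut(D)$. By (i), $\bar c$ is generic on $V$.

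Add two new vertices $y,y'$, and regard each of $V\cup\{y\}$ and $V\cup\{y'\}$ as a copy of $D$. Let $\mathcal U$ be the set of $\approx$-classes on $V\cup\{y,y'\}$ which restrict to the class of $\bar c$ on both copies. The group $\Gamma$ acts on $\mathcal U$, fixing $y$ and $y'$.

By genericity, the classes in $\mathcal U$ are exactly those represented by colourings $d$ with
\begin{equation}\label{eq:coset}
 d|_{V\cup\{y\}}=\bar c,\qquad d|_{V\cup\{y'\}}-\bar c\in\Delta(V\cup\{y'\}).
\end{equation}
These colourings form a coset of a subgroup. Two of them are equivalent exactly when their difference lies in $\Delta(V\cup\{y,y'\})$. Thus $\mathcal U$ is a torsor under a finite abelian group. Each $\gamma\in\Gamma$ acts on it affinely: permute the vertices, and then apply one fixed element of $\bar S(V\cup\{y,y'\})$ which restores the first condition in~\eqref{eq:coset}.

By Lemma~\ref{lem:duplicate}, every Sylow subgroup of $\Gamma$ fixes a point of $\mathcal U$. The sizes of the $\Gamma$-orbits therefore have greatest common divisor $1$. An integer combination of orbit sums with total weight $1$ is a point of $\mathcal U$ fixed by $\Gamma$. Represent this point by a colouring $d$ satisfying~\eqref{eq:coset}.

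\smallskip
\emph{Making the duplicate uniform.}
In $A\setminus\{x\}$, label each $(r-2)$-set $Y$ by $d(Y\cup\{y,y'\})$, and each $(r-1)$-set $Y$ by $d(Y\cup\{y'\})-d(Y\cup\{y\})$. By (R), there is a copy of $A_0$ on which the first label is constant and the second is $w(c(Y\cup\{x\}))$ for some $w\colon C\to U$.

Let $W$ be an $n$-set and $c_1$ any colouring of $W\cup\{x\}$. Embed it in this copy of $A_0$. By~\eqref{eq:coset}, the function $(w\circ c_1)\mathbf1_{\{x\}}$ lies in $\Delta(W\cup\{x\})$. Subtract these functions for two colourings which differ in a single edge through $x$. By (ii) and $U_r=0$, the function $w$ is constant. By (ii) again, its value lies in $U_1$. After switching $d$ at $y'$ we may assume $w=0$. Now move the origin of $U$ to the constant value of the first label.

For a colouring $c_1$ of $W\cup\{x\}$, let $c_1^+$ be obtained from $\bar c_1$ by replacing $x$ with two copies $y,y'$ and giving colour $0$ to the edges through both. On our copy of $A_0$, the colouring $d$ has this form. If $c_1\sim c_2$, then their copies in $A_0$ are related by a partial automorphism of $A$ fixing $x$. It extends to an element of $\Gamma$, which fixes the class of $d$. Therefore
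\begin{equation}\label{eq:double}
 c_1\sim c_2\quad\Longrightarrow\quad c_1^+\approx c_2^+.
\end{equation}

\smallskip
\emph{Identifying the reduct.}
Choose $c_1$ with $\bar c_1$ generic on $W$. Let $Z\subseteq W$ have size $j\le r-2$, let $\alpha\in\Sigma_j$, and put $c_2=s(Z,\alpha)c_1$. Then
\[
 s(Z,\bar\alpha)c_1^+=c_2^++\bar\alpha(0)\mathbf1_{Z\cup\{y,y'\}}.
\]
By~\eqref{eq:double}, this colouring is equivalent to $c_2^+$. The two agree on $W$, where they are generic. So (ii) gives
\begin{equation}\label{eq:step}
 \bar\Sigma_j0\subseteq U_{j+2}\qquad(0\le j\le r-2).
\end{equation}
It follows that $\bar\Sigma_j$ fixes $0$ when $r-j$ is even, and that $U_j\le U_{r-1}$ for all $j\ge1$. Thus $\Sigma_{r-1}$ is transitive on $U$.

Consequently $\Sigma_+$ is generated by $\Sigma_{r-1}$, the stabiliser of a colour, and $[\Sigma_+,\Sigma_+]$. The last of these can be omitted, because $\Sigma_+$ is nilpotent. So the central subgroup $\Sigma_{r-1}$ is transitive on $C$. This forces $\Sigma_+=\Sigma_{r-1}$ and $C=U$, and shows that $0$ is neutral. By~\eqref{eq:power} we have $2U\subseteq\Sigma_{r-2}0=\{0\}$, so $U$ is an $\F_2$-space.

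Let $H\le\GL(U)$ be the stabiliser of $0$ in $\Sigma_0$. The nontrivial liftable switchings are the translations at $(r-1)$-sets and the $s(\varnothing,h)$ with $h\in H$. By Lemma~\ref{lem:lift}, they generate $S(V)$ for every $V$. Hence $\cC(G)=\cT_r(U,H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first two rows are Theorem~\ref{thm:coherent}, and the third is Proposition~\ref{prop:transitive}. The last assertion was observed after~\eqref{eq:affine}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Sufficiency is Theorem~\ref{thm:neutral}, and (a) is Proposition~\ref{prop:transitive}. For (c) and (d), apply Proposition~\ref{prop:obstruction} with $P=\Sigma_0$.

For (b), suppose that $\Sigma_0$ fixes no colour. We find a subgroup $P$ which fixes no colour and has a nilpotent subgroup of index at most $2$. If $\Sigma_0$ is transitive, let $P$ be generated by a derangement. If its orbit sizes are $(2,2)$, $(2,4)$, $(2,2,2)$ or $(3,3)$, take a Sylow subgroup for the prime dividing them. The only other possibility is $(2,3)$, and then $P=\Sigma_0\le\Sym(2)\times\Sym(3)$ works. By Proposition~\ref{prop:obstruction}, EPPA fails.
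\end{proof}

\section{Conclusion}\label{sec:conclusion}

\subsection{Signed graphs}
Without edge-transitivity, three colours suffice to separate the two properties. Take $r=2$ and $C=\{0,1,-1\}$, and allow all signs at a vertex to be reversed. The resulting structures are the switching classes of signed graphs.

\begin{proposition}
Switching classes of finite signed graphs have EPPA but not coherent EPPA.
\end{proposition}

\begin{proof}
The colour $0$ is neutral. Let $A$ be a connected signed graph containing an induced cycle $1234$ with exactly one negative edge, and a vertex $w$ with no neighbour on this cycle. In a coherent witness, the partial automorphism $(1\,3)(2\,4)(w)$ would extend to an involution $g$. Write $c(gx\,gy)=\varepsilon_x\varepsilon_yc(xy)$ with $\varepsilon_x=\pm1$. Since $g^2=1$, the product $\varepsilon_x\varepsilon_{gx}$ is constant on connected components. It equals $1$ at $w$, whereas $\varepsilon_1\varepsilon_3=c(12)c(23)c(34)c(41)=-1$.
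\end{proof}

\subsection{The remaining reducts}
Does every reduct of $R_{r,m}$ with EPPA have a neutral colour? For graphs, the first undecided cases have seven colours. For example, let the alternating group of degree $4$ act on the colours with orbits of sizes $3$ and $4$, and consider colourings modulo this global action. Theorem~\ref{thm:general}(d) shows that EPPA fails for every $r\ge3$. Every proper subgroup fixes a colour, however, so Proposition~\ref{prop:obstruction} gives no obstruction for $r=2$.

\begin{thebibliography}{BCHK25}

\bibitem[AH78]{AH} F.~G. Abramson and L.~A. Harrington, \emph{Models without indiscernibles}, J. Symbolic Logic \textbf{43} (1978).

\bibitem[Ben]{Be} J.~H. Bennett, \emph{The reducts of some infinite homogeneous graphs and tournaments}, PhD thesis, Rutgers University.

\bibitem[BP11]{BP} M. Bodirsky and M. Pinsker, \emph{Reducts of Ramsey structures}, arXiv:1105.6073.

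\bibitem[BCHK25]{BCHK} D. Bradley-Williams, P.~J. Cameron, J. Hubi\v cka and M. Kone\v cn\'y, \emph{EPPA numbers of graphs}, J. Combin. Theory Ser. B \textbf{170} (2025).

\bibitem[BHK26]{BHK} S. Brenner, J. Hubi\v cka and M. Kone\v cn\'y, \emph{EPPA for reducts of the random graph}, arXiv:2610.39760.

\bibitem[Car61]{Ca} R.~W. Carter, \emph{Nilpotent self-normalizing subgroups of soluble groups}, Math. Z. \textbf{75} (1961).

\bibitem[EHKN20]{EHKN} D.~M. Evans, J. Hubi\v cka, M. Kone\v cn\'y and J. Ne\v set\v ril, \emph{EPPA for two-graphs and antipodal metric spaces}, Proc. Amer. Math. Soc. \textbf{148} (2020).

\bibitem[GMS03]{GMS} R.~M. Guralnick, P. M\"uller and J. Saxl, \emph{The rational function analogue of a question of Schur and exceptionality of permutation representations}, Mem. Amer. Math. Soc. \textbf{162} (2003).

\bibitem[HO03]{HO} I. Hodkinson and M. Otto, \emph{Finite conformal hypergraph covers and Gaifman cliques in finite structures}, Bull. Symbolic Logic \textbf{9} (2003).

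\bibitem[Hru92]{Hr} E. Hrushovski, \emph{Extending partial isomorphisms of graphs}, Combinatorica \textbf{12} (1992).

\bibitem[HKN22]{HKN} J. Hubi\v cka, M. Kone\v cn\'y and J. Ne\v set\v ril, \emph{All those EPPA classes (strengthenings of the Herwig--Lascar theorem)}, Trans. Amer. Math. Soc. \textbf{375} (2022).

\bibitem[NR77]{NR} J. Ne\v set\v ril and V. R\"odl, \emph{Partitions of finite relational and set systems}, J. Combin. Theory Ser. A \textbf{22} (1977).

\bibitem[SS20]{SS} D. Siniora and S. Solecki, \emph{Coherent extension of partial automorphisms, free amalgamation and automorphism groups}, J. Symbolic Logic \textbf{85} (2020).

\bibitem[Tho91]{Th1} S. Thomas, \emph{Reducts of the random graph}, J. Symbolic Logic \textbf{56} (1991).

\bibitem[Tho96]{Th2} S. Thomas, \emph{Reducts of random hypergraphs}, Ann. Pure Appl. Logic \textbf{80} (1996).

\end{thebibliography}

\end{document}
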